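\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{FactA}{Fact A}
\newtheorem*{FactB}{Fact B}
\newtheorem*{FactC}{Fact C}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Open}{Open Problem}

\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1.}\ }
\newenvironment{claimproof}[1]
  {\def\claimno{#1}\par\smallskip\noindent\textbf{Proof of Claim #1.}}
  {\hspace*{\fill}$\square_{\text{Claim \claimno}}$\par\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Sw}{S^\kappa_\omega}
\newcommand{\Sm}{S^\kappa_\mu}
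\newcommand{\iso}[1]{{\cong_{#1}}}

\title[Classification Theory and the Non-stationary Ideal]
{Classification Theory and the Non-stationary Ideal: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman, Hyttinen and Kulikov proved, for suitable successor cardinals
$\kappa$, that a theory is classifiable exactly when there is no $\mu$ for
which equivalence modulo the $\mu$-non-stationary ideal is Borel reducible to
isomorphism of its models of size $\kappa$. We give a short proof. One family
of trees, built from a free abelian group, serves for all unclassifiable
theories, and the isomorphisms between the trees are explicit translations.
The proof needs only that $\kappa^{<\kappa}=\kappa$ and
$\theta^\omega<\kappa$ for all $\theta<\kappa$, and it always gives
$\mu=\omega$. At these cardinals this answers a question of Moreno about
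theories with DOP.
\end{abstract}

\maketitle

\section{History and Motivation}

Shelah's classification theory separates the first-order theories whose
uncountable models can be described by invariants from those whose models
cannot. Descriptive set theory has its own measure for the difficulty of a
classification problem, namely Borel reducibility. Friedman, Hyttinen and
Kulikov (now Weinstein) related the two in \cite{FHK}. They coded the models
of $T$ of size $\kappa$ by points of $2^\kappa$ and compared the isomorphism
relation $\iso{T}$ with the relations $E_{\Sm}$, which identify two subsets of
$\kappa$ if they agree at almost all ordinals of cofinality $\mu$. Their main
theorem on reductions recovers Shelah's dividing line.

\begin{Thm*}[{\cite[Theorem 75]{FHK}}]
Let $\kappa=\lambda^+=2^\lambda>2^\omega$ and $\lambda^{<\lambda}=\lambda$.
A complete countable theory $T$ is classifiable if and only if there is no
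regular $\mu<\kappa$ with $E_{\Sm}\le_B\iso{T}$.
\end{Thm*}

The original proof has three parts. Classifiable theories are handled by
forcing over elementary submodels. Unstable theories and those with DOP or
OTOP are handled with $\mu=\lambda$, using sums of specially constructed
linear orders. Stable unsuperstable theories are handled with $\mu=\omega$,
using trees into which all small trees are inserted, a transfinite
back-and-forth between these trees, and $F^f_\omega$-constructions over them.

Hyttinen and Kulikov \cite{HK} developed the last construction into coloured
trees. Moreno \cite{Mor1,Mor2} combined coloured trees with specially built
linear orders and obtained a common treatment of all unclassifiable theories;
see also Feldman and Moreno \cite{FM}. This is the earlier work closest to
ours. It gives $\mu=\omega$ except in the DOP case, which needs
$\mu\ge\omega_1$ and more cardinal arithmetic. Moreno \cite{Mor2} asks whether
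$\mu=\omega$ is possible there too.

Our proof differs from these in three places.
\begin{itemize}
\item We take a free abelian group with a generator for each bounded subset of
$\kappa$, and code a set $S$ by a parity condition on branches through a tree
over this group. If $S$ is changed on a non-stationary set, one translation
corrects all the parities (Lemma~\ref{lem:translate}). This replaces the
coloured trees, the special orders and the back-and-forth between trees.
\item For DOP and OTOP we index the models by ordered fields. Indiscernibility
for infinitary formulas is then witnessed by automorphisms, so no
$\omega_1$-density is needed (Lemma~\ref{lem:models}).
\item For classifiable theories we observe that each single isomorphism class
is Borel (Lemma~\ref{lem:scott}). This replaces the forcing.
\end{itemize}

From classification theory we quote three results of Shelah, Facts A, B and C
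below. None of them mentions stationary sets or reductions. Facts A and C are
also inputs to \cite{FHK}, and Fact B is an input to \cite{Mor1}. No result
proved in \cite{FHK} is used.

Several ideas are borrowed. The non-isomorphism argument in
Theorem~\ref{thm:reduction} is Shelah's \cite[VIII, \S2]{Sh90}, \cite{Sh87},
in a case where it becomes very short. Coding by cosets, with translations as
isomorphisms, is familiar from other settings, for example \cite{HarShe,CFI}.
Automorphisms of the index order are a standard tool for
Ehrenfeucht--Mostowski models, and are used for DOP in \cite[\S3]{HytShe}.
Lemma~\ref{lem:scott} is Scott's analysis in Chang's uncountable form
\cite{Cha}, and Lemma~\ref{lem:NS} is the argument of Halko and Shelah
\cite{HalShe}. The trees of Definition~\ref{def:IS} appear to be new.

\section{Introduction}

\subsection{Notations and Conventions}

\subsubsection{Set Theory}
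We fix an uncountable cardinal $\kappa$ with $\kappa^{<\kappa}=\kappa$; it is
necessarily regular. Statements marked $(*)$ assume in addition that
\[
\theta^\omega<\kappa\quad\text{for all cardinals }\theta<\kappa.\tag{$*$}
\]
In particular $(*)$ gives $2^\omega<\kappa$. ``Cub'' means closed and
unbounded in $\kappa$, and $\Sm$ is the set of ordinals below $\kappa$ of
cofinality $\mu$. Subsets of $\kappa$ are identified with their characteristic
functions. We write $S\mathrel{E_{\Sm}}S'$ if $(S\triangle S')\cap\Sm$ is
non-stationary.

\subsubsection{Model Theory}
Theories are complete, first-order, have infinite models, and are in a
countable relational vocabulary $\LL$. A theory is \emph{classifiable} if it
is superstable and has neither DOP nor OTOP. Fix an enumeration in order type
$\kappa$ of the statements $P(\alpha_1,\dots,\alpha_n)$ with $P\in\LL$ and
$\alpha_i<\kappa$. Then each $\xi\in2^\kappa$ codes an $\LL$-structure
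$\A_\xi$ with domain $\kappa$, and $\iso{T}$ is isomorphism on the codes of
models of $T$. (Some authors make the remaining codes into one more class.
That class is Borel, so this makes no difference below.)

\subsubsection{Reductions}
The basic open subsets of $2^\kappa$ are the sets $N_p=\{\xi\mid p\subset\xi\}$
for $p\in2^{<\kappa}$. They generate the \emph{Borel} sets under complements
and unions of length $\kappa$. A function is Borel if preimages of Borel sets
are Borel. We write $E\le_BE'$ if some Borel function $r$ satisfies
$\xi\mathrel{E}\eta\iff r(\xi)\mathrel{E'}r(\eta)$, and $E\le_cE'$ if $r$ can
be taken continuous.

\subsection{Ground Work}

\subsubsection{Trees and Traces}
Let $J$ be a linear order and $s,t\in J^{\le\omega}$. We write $|s|$ for the
length of $s$ and $s\wedge t$ for the longest common initial segment. We put
$s\lex t$ if $s$ is a proper initial segment of $t$, or if $s(k)<t(k)$ at the
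first place $k$ where they differ.

\begin{Def}
An \emph{ordered tree} is a subset of some $J^{\le\omega}$ which is closed
under initial segments. It is a structure with $\subset$, $\wedge$, $\lex$ and
a predicate for each length $n\le\omega$. The \emph{pattern} of a finite tuple
$(s_i)_{i<m}$ consists of the lengths $|s_i\wedge s_j|$ and the truth values
of $s_i\lex s_j$, for all $i,j<m$.
\end{Def}

There are countably many patterns. The pattern of a tuple determines its
quantifier-free type. Indeed, the meet of $s_i\rest k$ and $s_j\rest l$ is
$s_i\rest\min(k,l,|s_i\wedge s_j|)$, and if neither of the two extends the
other, then they are ordered as $s_i$ and $s_j$ are.

Let $G$ be the free abelian group with basis $(b_i)_{i<\kappa}$. Call a
non-zero element positive if its last non-zero coefficient is positive. This
makes $G$ an ordered group in which the $b_i$ increase. The subgroup
$G_\beta$ generated by $\{b_i\mid i<\beta\}$ is convex. Let $h(g)$ be the
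least $\beta$ with $g\in G_\beta$, and put
\[
W=G^{\le\omega},\qquad W_\beta=G_\beta^{\le\omega}.
\]
Then $|W|=\kappa$ and $W=\bigcup_{\beta<\kappa}W_\beta$. A \emph{$G$-tree} is
an ordered tree $I$ with $G^{<\omega}\subset I\subset W$.

\begin{Def}
For $u\in W$ and $\beta<\kappa$, let $u[\beta]$ be the longest initial segment
of $u$ that belongs to $W_\beta$. The \emph{$\beta$-trace} of $u$ is
$u[\beta]$ together with the sign of the next entry of $u$, if there is one.
\end{Def}

Under $(*)$ we have $|W_\beta|<\kappa$, so there are fewer than $\kappa$
different $\beta$-traces.

\begin{Lemma}\label{lem:trace}
Let $\beta<\delta<\kappa$. Suppose that $u,u'\in W_\delta$ have the same
$\beta$-trace and that $v\in W$ satisfies $v[\delta]\in W_\beta$. Then
$v\wedge u=v\wedge u'$, and $v$ compares with $u$ and with $u'$ in the same
way under $\lex$.
\end{Lemma}

\begin{proof}
If $u\in W_\beta$, then $u=u'$. Otherwise let $t=u[\beta]=u'[\beta]$ and
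$k=|t|$. The entries $u(k)$ and $u'(k)$ lie in $G_\delta\setminus G_\beta$ and
have the same sign. If $v$ does not properly extend $t$, then both meets and
both comparisons are decided by $v$ and $t$. If it does, then
$v(k)\notin G_\delta\setminus G_\beta$, because $v[\delta]\in W_\beta$. Since
$G_\beta$ and $G_\delta$ are convex, $v(k)$ is strictly below both $u(k)$ and
$u'(k)$ or strictly above both. So both meets equal $t$ and the comparisons
agree.
\end{proof}

\subsubsection{Ehrenfeucht--Mostowski Models}
Let $\LL_1\supset\LL$ be a vocabulary with finitary symbols. A \emph{template}
$\Phi$ in $\LL_1$ for a class of index structures gives, for each $I$ in the
class, an $\LL_1$-structure $\EM^1(I,\Phi)$ generated by finite tuples $c_s$,
$s\in I$. The quantifier-free type of $c_{\bar s}=(c_{s_1},\dots,c_{s_m})$
depends only on that of $\bar s$, and not on $I$. The $\LL$-reduct is denoted
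by $\EM(I,\Phi)$. Thus an isomorphism of index structures induces an
isomorphism of the models, and an inclusion induces an inclusion.

\begin{FactA}[{\cite[XIII, \S1, see Theorem 1.4]{Sh90}}]
If $T$ is classifiable and $\kappa>2^\omega$, then any two
$L_{\infty\kappa}$-equivalent models of $T$ of size $\kappa$ are isomorphic.
\end{FactA}

\begin{FactB}[{\cite[VII, Theorem 3.6]{Sh90}; see also \cite[Lemma 1.8]{ShE59}}]
Suppose $T$ is not superstable. There are a template $\Phi$ for ordered trees
in a countable vocabulary and first-order $\LL$-formulas $\psi_n$ such that
for every ordered tree $I$:
\begin{enumerate}
\item $\EM(I,\Phi)\models T$, and the first-order type of $c_{\bar s}$ in
$\EM^1(I,\Phi)$ depends only on the quantifier-free type of $\bar s$;
\item if $s,t\in I$, $|s|=\omega$ and $|t|=n$, then
$\EM(I,\Phi)\models\psi_n(c_s,c_t)$ if and only if $t=s\rest n$.
\end{enumerate}
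\end{FactB}

\begin{FactC}[{\cite[X, Fact 2.5B]{Sh90} for DOP; for both cases
\cite[Theorems 6.1, 6.6]{HT}, \cite[Proposition 1.11]{BLS}}]
Suppose $T$ is superstable with DOP or OTOP. There are a template $\Phi$ for
linear orders in a vocabulary of size at most $2^\omega$ and an $\LL$-formula
$\psi$ of $L_{\omega_1\omega_1}$ such that for every linear order $J$ we have
$\EM(J,\Phi)\models T$ and, for $x,y\in J$,
\[
\EM(J,\Phi)\models\psi(c_x,c_y)\iff x<y.
\]
\end{FactC}

The next lemma puts Facts B and C into one form. After it the unclassifiable
cases are never distinguished. By a \emph{term} over a structure $M$ we mean a
partial function $\sigma$ from finite tuples of $W$ to finite tuples of $M$,
and we write $\sigma(\bar s)$ only when it is defined.

\begin{Lemma}\label{lem:models}
Suppose $T$ is not classifiable. There are an $\LL$-structure $M$, a set
$\Sigma$ of at most $2^\omega$ terms over $M$, finite tuples $a_s$ for
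$s\in W$, $\LL$-formulas $\varphi_n$ of $L_{\omega_1\omega_1}$, and for each
$G$-tree $I$ a substructure $M(I)\subset M$, with the following properties.
\begin{enumerate}
\item[(M1)] $M(I)$ is a model of $T$ of size $\kappa$ containing $a_s$ for all
$s\in I$. If $I\cong I'$, then $M(I)\cong M(I')$.
\item[(M2)] The finite tuples of $M(I)$ are exactly the values
$\sigma(\bar s)$ with $\sigma\in\Sigma$ and $\bar s$ from $I$.
\item[(M3)] If $\sigma,\tau\in\Sigma$ and the tuples $\bar v\cat\bar u$ and
$\bar v\cat\bar u'$ from $I$ have the same pattern, then
$M(I)\models\varphi_n(\tau(\bar v),\sigma(\bar u))\leftrightarrow
\varphi_n(\tau(\bar v),\sigma(\bar u'))$.
\item[(M4)] If $s\in I$ is infinite, $t=s\rest(n+1)$ and
$t'=(s\rest n)\cat g$ with $g>s(n)$, then
$M(I)\models\varphi_n(a_s,a_t)\land\lnot\varphi_n(a_s,a_{t'})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In both cases $M$ will be $M(W)$. We check the size of $M(I)$ at the end.

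If $T$ is not superstable, use Fact B. Let $M(I)=\EM(I,\Phi)$, $a_s=c_s$ and
$\varphi_n=\psi_{n+1}$. Let $\Sigma$ consist of the maps
$\bar s\mapsto\bar\pi(c_{\bar s})$, where $\bar\pi$ is a finite tuple of
$\LL_1$-terms. Then (M1)--(M4) restate the Fact.

Otherwise use Fact C. Let $K(I)=\mathbb{Q}(z_s\mid s\in I)$ be the field of
rational functions, with the unique field ordering in which each $z_s$ exceeds
all of $\mathbb{Q}(z_t\mid t\lex s)$. (The sign of a polynomial is that of its
lexicographically leading coefficient.) Regard $K(I)$ as a linear order and
put
\[
M(I)=\EM(K(I),\Phi),\qquad a_s=c_{z_s},\qquad
\varphi_n(\bar x,\bar y)=\psi(\bar y,\bar x).
\]
Let $\Sigma$ consist of the maps
$\bar s\mapsto\bar\pi(c_{R_1(z_{\bar s})},\dots,c_{R_k(z_{\bar s})})$, where
$\bar\pi$ is as before and the $R_i$ are rational functions over $\mathbb{Q}$.
Isomorphisms and inclusions of $G$-trees induce isomorphisms and inclusions of
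the ordered fields, so (M1) and (M2) hold. (M4) holds because
$t\lex s\lex t'$.

For (M3), the two tuples have the same order type under $\lex$. Hence the
finitely many field elements used in $(\tau(\bar v),\sigma(\bar u))$ are
ordered like the corresponding ones in $(\tau(\bar v),\sigma(\bar u'))$. An
increasing map between finite subsets of an ordered field extends to an
automorphism of its order: interpolate linearly, and translate on the two
outer rays. The induced automorphism of $M(I)$ sends the first pair to the
second, and it preserves $\varphi_n$.

Finally, $|M(I)|\le\kappa$ by (M2). By (M4) for the tree $W$ and $n=0$, the
tuples $a_{\langle g\rangle}$, $g\in G$, are distinct. So $|M(I)|=\kappa$.
\end{proof}

\section{Reductions}

We prove the following form of the theorem.

\begin{Thm}[$*$]\label{thm:main}
For every theory $T$ the following are equivalent.
\begin{enumerate}
\item $T$ is classifiable.
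\item Every equivalence class of $\iso{T}$ is Borel.
\item $E_{\Sm}\not\le_B\iso{T}$ for every regular $\mu<\kappa$.
\item $E_{\Sw}\not\le_c\iso{T}$.
\end{enumerate}
\end{Thm}

This contains \cite[Theorem 75]{FHK}. Under its hypotheses
$\kappa^{<\kappa}=(2^\lambda)^\lambda=\kappa$. Also $\lambda$ is uncountable,
since $2^\lambda>2^\omega$, so $\lambda^\omega\le\lambda^{<\lambda}=\lambda$
and $(*)$ holds.

The implication (1)$\Rightarrow$(2) is Lemma~\ref{lem:scott}. A Borel
reduction pulls Borel classes back to Borel classes, so (2)$\Rightarrow$(3)
follows from Lemma~\ref{lem:NS}. The implication (3)$\Rightarrow$(4) is
trivial, and (4)$\Rightarrow$(1) is Theorem~\ref{thm:reduction}.

\subsection{Classifiable Theories}

\begin{Lemma}[$\kappa>2^\omega$]\label{lem:scott}
If $T$ is classifiable and $\B$ is a model of $T$ with domain $\kappa$, then
$\{\xi\mid\A_\xi\cong\B\}$ is Borel.
\end{Lemma}

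\begin{proof}
Let $p,q\in\kappa^{<\kappa}$ have equal length. By recursion on $\gamma$, let
$(\A,p)\sim_\gamma(\B,q)$ mean that $p$ and $q$ satisfy the same atomic
formulas and that for each $\beta<\gamma$ the following holds: for every
$p'\in\kappa^{<\kappa}$ there is $q'$, and for every $q'\in\kappa^{<\kappa}$
there is $p'$, with $(\A,p\cat p')\sim_\beta(\B,q\cat q')$. For
$\gamma<\kappa^+$ every quantifier here ranges over at most $\kappa$ objects.
So by induction the sets
\[
Y_\gamma(p,q)=\{\xi\mid(\A_\xi,p)\sim_\gamma(\B,q)\},\qquad\gamma<\kappa^+,
\]
are Borel. The sets $\{(p,q)\mid(\B,p)\sim_\gamma(\B,q)\}$ have size at most
$\kappa$ and decrease with $\gamma$. Fix $\gamma<\kappa^+$ for which the sets
at $\gamma$ and $\gamma+1$ coincide, and consider the Borel set
\[
Y=Y_\gamma(\varnothing,\varnothing)\setminus
\bigcup_{p,q}\big(Y_\gamma(p,q)\setminus Y_{\gamma+1}(p,q)\big).
\]
By the choice of $\gamma$ it contains every code of a copy of $\B$.
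Conversely, if $\xi\in Y$, then the pairs $(p,q)$ with $\xi\in Y_\gamma(p,q)$
form a non-empty back-and-forth system for sequences of length less than
$\kappa$. So $\A_\xi$ and $\B$ are $L_{\infty\kappa}$-equivalent, and they are
isomorphic by Fact A.
\end{proof}

\begin{Lemma}\label{lem:NS}
For regular $\mu<\kappa$, the $E_{\Sm}$-class $Z$ of $\varnothing$ is not
Borel.
\end{Lemma}

\begin{proof}
Call a set meager if it is a union of $\kappa$ nowhere dense sets. The sets
that differ from an open set by a meager set are closed under complements and
unions of length $\kappa$, so they include the Borel sets. Hence, if $Z$ is
Borel, there are $p\in2^{<\kappa}$ and dense open sets $U_i$, $i<\kappa$, such
that $H=N_p\cap\bigcap_iU_i$ is contained in $Z$ or disjoint from $Z$.

Given $\varepsilon\in\{0,1\}$, build a continuous increasing chain
$(p_i)_{i<\kappa}$ in $2^{<\kappa}$ with $p_0=p$,
$p_{i+1}\supset p_i\cat\varepsilon$ and $N_{p_{i+1}}\subset U_i$. Its union
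lies in $H$ and has value $\varepsilon$ on the cub set
$\{\operatorname{dom}p_i\mid i<\kappa\}$. So the union is in $Z$ when
$\varepsilon=0$ and outside $Z$ when $\varepsilon=1$, a contradiction.
\end{proof}

\subsection{Unclassifiable Theories}

Let $(B_i)_{i<\kappa}$ list all bounded subsets of $\kappa$ in such a way that
$B_i\subset i$. (List each of them $\kappa$ times and intersect the $i$th
entry with $i$.) For $\delta<\kappa$ define a homomorphism
$e_\delta\colon G\to\mathbb{Z}/2\mathbb{Z}$ by
\[
e_\delta(b_i)=1\iff\delta\in B_i.
\]
Since $B_i\subset i$, the map $e_\delta$ vanishes on $G_\delta$.

\begin{Def}\label{def:IS}
Let $\delta\in\Sw$. A sequence $s\in G^\omega$ is a \emph{$\delta$-branch} if
\begin{enumerate}
\item the ordinals $h(s(2n))$ are strictly increasing with supremum $\delta$,
and
\item all but finitely many of the entries $s(2n+1)$ lie in one coset of
$G_\delta$.
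\end{enumerate}
Its \emph{parity} is the eventual value of $e_\delta(s(2n+1))$. For
$S\subset\kappa$, the $G$-tree $I_S$ consists of $G^{<\omega}$, the
$\delta$-branches of parity $0$ for $\delta\in\Sw\cap S$, and the
$\delta$-branches of parity $1$ for $\delta\in\Sw\setminus S$.
\end{Def}

Note that $s$ determines $\delta$. The next two lemmas are the only properties
of these trees that require an argument.

\begin{Lemma}\label{lem:translate}
If $S\mathrel{E_{\Sw}}S'$, then $I_S\cong I_{S'}$.
\end{Lemma}

\begin{proof}
Let $D=(S\triangle S')\cap\Sw$. For each $\gamma<\kappa$ choose
$\iota(\gamma)$ with $B_{\iota(\gamma)}=D\cap\gamma$. Let $C$ be a cub set
disjoint from $D$ whose members are closed under $\iota$. For $\alpha<\kappa$
let $\alpha^*$ be the least member of $C$ above $\alpha$, and put
$f(\alpha)=b_{\iota(\alpha^*)}$.

\claim{1} Let $\delta\in\Sw$. For all sufficiently large $\alpha<\delta$, the
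elements $f(\alpha)$ lie in one coset of $G_\delta$ and
$e_\delta(f(\alpha))=D(\delta)$.

\begin{claimproof}{1}
If $C\cap\delta$ is unbounded in $\delta$, then $\delta\in C$ and
$\alpha^*<\delta$ for all $\alpha<\delta$. So $f(\alpha)\in G_\delta$ and
$e_\delta(f(\alpha))=0=D(\delta)$. Otherwise, for all large $\alpha<\delta$,
the ordinal $\alpha^*$ is the least $\gamma\in C$ with $\gamma\ge\delta$. Then
$f(\alpha)$ is constant, and $e_\delta(f(\alpha))=1$ if and only if
$\delta\in D\cap\gamma$. This is equivalent to $\delta\in D$, because
$\delta\le\gamma$ and $\gamma\notin D$.
\end{claimproof}

For $s\in W$ define a sequence $\Theta(s)$ of the same length by
\[
\Theta(s)(2n)=s(2n),\qquad \Theta(s)(2n+1)=s(2n+1)+f\big(h(s(2n))\big).
\]
Subtracting instead of adding inverts $\Theta$. Each entry is translated by an
amount that depends only on the earlier entries, so $\Theta$ is an
automorphism of the ordered tree $W$. By Claim 1, $s$ is a $\delta$-branch if
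and only if $\Theta(s)$ is one, and then their parities differ exactly when
$\delta\in D$. Hence $\Theta[I_S]=I_{S'}$.
\end{proof}

\begin{Lemma}\label{lem:bounded}
If $\delta\in\Sw\setminus S$ and $v\in I_S$, then $v[\delta]\in W_\beta$ for
some $\beta<\delta$.
\end{Lemma}

\begin{proof}
This is clear if $v[\delta]$ is finite. Otherwise $v\in W_\delta$, and $v$ is
a $\gamma$-branch for some $\gamma\le\delta$. A $\delta$-branch in $W_\delta$
has parity $0$, so it is not in $I_S$. Thus $\gamma<\delta$. The entries of
$v$ lie in finitely many cosets of $G_\gamma$, all contained in $G_\delta$, so
they lie in one $G_\beta$ with $\beta<\delta$.
\end{proof}

\begin{Thm}[$*$]\label{thm:reduction}
If $T$ is not classifiable, then $E_{\Sw}\le_c\iso{T}$.
\end{Thm}

\begin{proof}
We send $S$ to the model $M(I_S)$ of Lemma~\ref{lem:models}. Equivalent sets
get isomorphic models by Lemma~\ref{lem:translate} and (M1). By symmetry the
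first claim below gives the converse.

\claim{1} If $(S\setminus S')\cap\Sw$ is stationary, then
$M(I_S)\not\cong M(I_{S'})$.

\begin{claimproof}{1}
Suppose $F\colon M(I_S)\to M(I_{S'})$ is an isomorphism. For each
$t\in G^{<\omega}$ write $F(a_t)=\sigma_t(\bar u_t)$ with $\sigma_t\in\Sigma$
and $\bar u_t$ from $I_{S'}$. The \emph{$\beta$-data} of $t$ are the term
$\sigma_t$, the pattern of $\bar u_t$, and the list of $\beta$-traces of the
members of $\bar u_t$. By $(*)$ there are fewer than $\kappa$ possible
$\beta$-data. So for every $t\in G^{<\omega}$ and $\beta<\kappa$ we can fix
$i,j$ with $\beta\le i<j<\kappa$ such that $t\cat b_i$ and $t\cat b_j$ have
the same $\beta$-data. Choose $\rho(t,\beta)<\kappa$ above $j$ and so large
that $\bar u_{t\cat b_i}$ and $\bar u_{t\cat b_j}$ lie in $W_{\rho(t,\beta)}$.

The limit ordinals $\delta$ such that $\rho(t,\beta)<\delta$ for all
$t\in G_\delta^{<\omega}$ and $\beta<\delta$ form a cub set. Take such a
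$\delta$ in $(S\setminus S')\cap\Sw$, and a sequence $(\delta_n)_{n<\omega}$
cofinal in $\delta$. Start with $s_0=\varnothing$ and $\beta_0=\delta_0$.
Given $s_n\in G_\delta^{2n}$ and $\beta_n<\delta$, let $i_n<j_n$ be the pair
fixed for $(s_n,\beta_n)$, and put
\[
s_{n+1}=s_n\cat\langle b_{i_n},0\rangle,\qquad
\beta_{n+1}=\max(i_n+1,\delta_{n+1}).
\]
Then $\beta_n\le i_n<\beta_{n+1}<\delta$ and $\sup_n\beta_n=\delta$. So
\[
s=\bigcup_ns_n=\langle b_{i_0},0,b_{i_1},0,\dots\rangle
\]
is a $\delta$-branch of parity $0$. As $\delta\in S$, it belongs to $I_S$.

Write $F(a_s)=\tau(\bar v)$ with $\tau\in\Sigma$ and $\bar v$ from $I_{S'}$.
Since $\delta\notin S'$, Lemma~\ref{lem:bounded} gives an $n$ such that
$v[\delta]\in W_{\beta_n}$ for each of the finitely many members $v$ of
$\bar v$. Let $t=s_n\cat b_{i_n}$ and $t'=s_n\cat b_{j_n}$. They have the same
$\beta_n$-data, and $\bar u_t$ and $\bar u_{t'}$ lie in $W_\delta$. By
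Lemma~\ref{lem:trace}, the tuples $\bar v\cat\bar u_t$ and
$\bar v\cat\bar u_{t'}$ have the same pattern. Since $\sigma_t=\sigma_{t'}$,
(M3) gives
\[
M(I_{S'})\models\varphi_{2n}(F(a_s),F(a_t))\leftrightarrow
\varphi_{2n}(F(a_s),F(a_{t'})).
\]
But by (M4),
$M(I_S)\models\varphi_{2n}(a_s,a_t)\land\lnot\varphi_{2n}(a_s,a_{t'})$.
This is a contradiction.
\end{claimproof}

\claim{2} There is a continuous $r\colon2^\kappa\to2^\kappa$ with
$\A_{r(S)}\cong M(I_S)$ for all $S$.

\begin{claimproof}{2}
List in order type $\kappa$ all pairs $(\sigma,\bar s)$ for which
$\sigma\in\Sigma$ and $\sigma(\bar s)$ is a single element of $M$. Given $S$,
go through the list and keep a pair if $\bar s$ is from $I_S$ and its value
differs from the values kept so far. By (M1) and (M2) the kept values
enumerate $M(I_S)$ without repetition in order type $\kappa$. Let $r(S)$ code
the resulting copy of $M(I_S)$ on $\kappa$.

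Whether a given sequence belongs to $I_S$ depends on at most one bit of $S$.
So for each $S$ and $\gamma<\kappa$ there is $\beta<\kappa$ such that all sets
agreeing with $S$ below $\beta$ have the same first $\gamma$ kept values. The
relations among these values are computed in the fixed structure $M$. Hence
$r$ is continuous.
\end{claimproof}

The map $r$ is the required reduction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Since the DOP case now
needs nothing special, we also obtain the Borel reducibility main gap of
\cite[Theorem A]{Mor2} with its assumption
$2^{2^\omega}\le\lambda=\lambda^{\omega_1}$ weakened to
$\lambda=\lambda^\omega$. That possibility is left open there.

\begin{Cor}\label{cor:gap}
Let $\kappa=\lambda^+=2^\lambda$ and $\lambda^\omega=\lambda$. If $T$ is
classifiable and $T'$ is not, then $\iso{T}\le_c\iso{T'}$ and
$\iso{T'}\not\le_B\iso{T}$.
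\end{Cor}

\begin{proof}
Condition $(*)$ holds and $\lambda$ has uncountable cofinality. For such
$\lambda$, Shelah \cite{Sh10} showed that $2^\lambda=\lambda^+$ implies
$\diamondsuit_\kappa(\Sw)$. Hyttinen, Kulikov and Moreno \cite[Lemma 2]{HKM}
showed that this diamond implies $\iso{T}\le_cE_{\Sw}$ for classifiable $T$.
By Theorem~\ref{thm:main}, $E_{\Sw}\le_c\iso{T'}$ and
$E_{\Sw}\not\le_B\iso{T}$. Both assertions follow.
\end{proof}

\section{Further Research}

Apart from giving $2^\omega<\kappa$, condition $(*)$ was used only to count
traces.

\begin{Open}
Does Theorem~\ref{thm:main} hold for every $\kappa=\kappa^{<\kappa}>2^\omega$,
for instance for $\kappa=\aleph_{\omega+1}$ under GCH?
\end{Open}

Theorem~\ref{thm:main} applies to inaccessible cardinals, but the proof of
Corollary~\ref{cor:gap} needs a diamond. The following is asked in
\cite{Mor2}, and partial results are in \cite{FM}.

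\begin{Open}
Does the conclusion of Corollary~\ref{cor:gap} hold for every inaccessible
$\kappa$?
\end{Open}

\begin{thebibliography}{99}

\bibitem{BLS} J.~T. Baldwin, M.~C. Laskowski and S. Shelah,
\emph{Forcing isomorphism}, J. Symbolic Logic 58 (1993), 1291--1301.

\bibitem{CFI} J.-Y. Cai, M. F\"urer and N. Immerman,
\emph{An optimal lower bound on the number of variables for graph
identification}, Combinatorica 12 (1992), 389--410.

\bibitem{Cha} C.~C. Chang,
\emph{Some remarks on the model theory of infinitary languages}, in: The
Syntax and Semantics of Infinitary Languages, Lecture Notes in Math. 72,
Springer, 1968, 36--63.

\bibitem{FM} I. Feldman and M. Moreno,
\emph{Fodor space in generalized descriptive set theory}, arXiv:2603.09510.

\bibitem{FHK} S.-D. Friedman, T. Hyttinen and V. Kulikov,
\emph{Generalized descriptive set theory and classification theory},
Mem. Amer. Math. Soc. 230 (2014), no.~1081. Numbering as in the arXiv version.

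\bibitem{HalShe} A. Halko and S. Shelah,
\emph{On strong measure zero subsets of ${}^\kappa2$},
Fund. Math. 170 (2001), 219--229.

\bibitem{HarShe} B. Hart and S. Shelah,
\emph{Categoricity over $P$ for first order $T$ or categoricity for
$\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for
$\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. 70 (1990), 219--235.

\bibitem{HK} T. Hyttinen and V. Kulikov,
\emph{On $\Sigma^1_1$-complete equivalence relations on the generalized Baire
space}, Math. Log. Q. 61 (2015), 66--81.

\bibitem{HKM} T. Hyttinen, V. Kulikov and M. Moreno,
\emph{A generalized Borel-reducibility counterpart of Shelah's main gap
theorem}, Arch. Math. Logic 56 (2017), 175--185.

\bibitem{HytShe} T. Hyttinen and S. Shelah,
\emph{Main gap for locally saturated elementary submodels of a homogeneous
structure}, J. Symbolic Logic 66 (2001), 1286--1302.

\bibitem{HT} T. Hyttinen and H. Tuuri,
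\emph{Constructing strongly equivalent nonisomorphic models for unstable
theories}, Ann. Pure Appl. Logic 52 (1991), 203--248.

\bibitem{Mor1} M. Moreno,
\emph{On unsuperstable theories in GDST}, arXiv:2203.14292.

\bibitem{Mor2} M. Moreno,
\emph{Shelah's Main Gap and the generalized Borel reducibility},
arXiv:2308.07510.

\bibitem{Sh87} S. Shelah,
\emph{Existence of many $L_{\infty,\lambda}$-equivalent, non-isomorphic models
of $T$ of power $\lambda$}, Ann. Pure Appl. Logic 34 (1987), 291--310.

\bibitem{Sh90} S. Shelah,
\emph{Classification Theory and the Number of Non-isomorphic Models},
2nd ed., North-Holland, 1990.

\bibitem{Sh10} S. Shelah,
\emph{Diamonds}, Proc. Amer. Math. Soc. 138 (2010), 2151--2161.

\bibitem{ShE59} S. Shelah,
\emph{General non-structure theory}, arXiv:1011.3576.

\end{thebibliography}

\end{document}
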